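# ON RINGS OF FRACTIONS OF ENVELOPING ALGEBRAS OF LIE SUPERALGEBRAS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We solve the Gelfand–Kirillov problem for the classical simple Lie superalgebras of type II and of type $Q$. For any quasireductive Lie superalgebra we factor the enveloping algebra by its radical and find the center of the resulting ring of fractions. We then express this ring through the skew field of the even part, or a modification of it, and a finite-dimensional algebra $\Gamma$. In types II and $Q$ we identify $\Gamma$ with a Clifford algebra and compute the Goldie rank. In these types the ring of fractions is a matrix ring over a Weyl skew field only for $psq(4)$.

## 1. INTRODUCTION

This paper concerns the super version of a problem of Gelfand and Kirillov. They asked in [9] whether the skew field of fractions of the enveloping algebra of an algebraic Lie algebra is a Weyl skew field over a purely transcendental extension of $\mathbb C$. This holds for $sl(n)$ [9], and for every semisimple Lie algebra after a finite extension of the center [10]. Without the extension it fails in general [23]. If $\mathfrak g$ is a classical simple Lie superalgebra other than $p(n)$, then $U(\mathfrak g)$ is prime [5]. Its ring of fractions is therefore a matrix ring $M_r(\Delta)$ over a skew field. The problem is to find the Goldie rank $r$ and the skew field $\Delta$, and to decide whether $\Delta$ is a Weyl skew field.

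Musson [19] proved that in type I the skew field $\Delta$ is that of $U(\mathfrak g_0)$. He also showed that $osp(1|2n)$ gives matrices over a Weyl skew field once the center is extended. Alev and Dumas [1] showed that for $osp(1|2)$ the extension is necessary. As far as we know, neither $r$ nor $\Delta$ has been determined for $osp(m|2n)$ with $m\ge3$, for the exceptional superalgebras, or for $psq(n)$. These superalgebras have no parabolic subalgebra with Levi part $\mathfrak g_0$. Gorelik's equivalences [12] treat one complex central character at a time, whereas here one must work over the field of fractions of the center.

Our approach comes from Serganova's paper [24] on $p(n)$. She factors $U(\mathfrak g)$ by its radical, finds a large center in the quotient, and compares the quotient with $U(\mathfrak g_0)$ over the typical part of this center. We carry this out for every quasireductive $\mathfrak g$. The even center of the ring of fractions is always $K=\mathbb C(\mathfrak h^*)^W$ (Theorem 3.4). The matrix algebra of [24] is replaced by a finite-dimensional $K$-algebra $\Gamma$, which need not split. The ring of fractions is $\operatorname{Frac}U(\mathfrak g_0)\otimes_K\Gamma$, unless a parity obstruction forces one to replace some ideals $sp(2n)$ of $\mathfrak g_0$ by $osp(1|2n)$ (Theorem 4.2).

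The last two sections treat types II and $Q$. We prove that $\Gamma$ is an explicit Clifford algebra and find $r$ and $\Delta$ (Theorem 6.5). For example, $U(osp(2m|2n))$ has Goldie rank $2^{2mn-\min(m-1,n)}$. Except for $psq(4)$, the skew field $\Delta$ is not the enveloping skew field of any Lie algebra (Theorem 6.7). We add nothing to the problem for Lie algebras, to which type I reduces, and we do not treat the Cartan series.

Our main tool is Kostant's Whittaker reduction, used as a monoidal functor as in [6]. The algebra $\Gamma$ is closely related to the principal $W$-algebras of [21]. A similar parity obstruction occurs for Coulomb branches [7].

## 2. Preliminaries

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite-dimensional complex Lie superalgebra. We assume that it is *quasireductive*: $\mathfrak g_0$ is reductive and $\mathfrak g_1$ is a semisimple $\mathfrak g_0$-module. Put $U=U(\mathfrak g)$, $U^0=U(\mathfrak g_0)$ and $D=\operatorname{Frac}U^0$.

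Centers, tensor products of algebras, Goldie ranks and isomorphisms of rings of fractions are understood in the ungraded sense. The parity change is denoted by $\Pi$. An Artinian graded simple ring is either simple or a product of two simple rings. It has one simple graded module up to $\Pi$. Hence, once the grading is forgotten, all its graded modules are multiples of one module.

Fix a triangular decomposition $\mathfrak g_0=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n_+$, where $\mathfrak n$ is the negative part. Let $W$ be the Weyl group and $\rho_0$ the half sum of the positive roots. Let $P\subset\mathfrak h^*$ be the group of weights that are integral on all coroots. Put
$$S=S(\mathfrak h)^W,\qquad F=\mathbb C(\mathfrak h^*),\qquad K=F^W .$$
We identify the center $Z$ of $U^0$ with $S$ by the Harish-Chandra isomorphism, and put $A=U^0\otimes_ZK$. The letter $E$ denotes a finite-dimensional semisimple $\mathfrak g_0$-module.

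Let $\lambda$ be the tautological $F$-point of $\mathfrak h^*$. For $\gamma\in\mathfrak h^*$ let $\tau_\gamma$ be the automorphism $f(\lambda)\mapsto f(\lambda+\gamma)$ of $F$. The restrictions of the $\tau_\gamma$ to $K$ are pairwise distinct. Let $M^0_\gamma$ be the Verma module over $\mathfrak g_0\otimes F$ of highest weight $\lambda+\gamma-\rho_0$. It is simple, it is faithful over $U^0$, and $Z$ acts on it by $\tau_\gamma$. Therefore
$$E\otimes M^0_\gamma\cong\bigoplus_\beta M^0_{\gamma+\beta},\tag{2.1}$$
where $\beta$ runs over the weights of $E$ with multiplicities.

Denote by $F_\gamma$ the field $F$, with $K$ acting on the left through $\tau_\gamma$ and on the right as usual. The compositum $K_\gamma=\tau_\gamma(K)K$ is the fixed field of the stabilizer of $\gamma$ in $W$. It is a simple $K$-bimodule, it has the same dimension on both sides, and $F_\gamma$ is a multiple of it. Moreover $K_\gamma\otimes_KF=\bigoplus_{\beta\in W\gamma}F_\beta$.

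We call a $K$-bimodule *integral* if it is a finite direct sum of bimodules $K_\gamma$ with $\gamma\in P$. Interchanging the two actions preserves integrality.

A *Harish-Chandra bimodule* is a quotient of a $U^0$-bimodule $E\otimes U^0$. Subbimodules of Harish-Chandra bimodules are again Harish-Chandra bimodules.

**Lemma 2.1.** *For a Harish-Chandra bimodule $B$, the localizations $K\otimes_ZB$ and $B\otimes_ZK$ coincide.*

*Proof.* The bimodule $E\otimes U^0$ embeds in $\operatorname{Hom}_F(M^0_0,E\otimes M^0_0)$. By (2.1), $Z\otimes Z$ acts on it, and on its quotients, through a subring of $\prod_\beta S(\mathfrak h)$. This subring is finite and torsion-free over each copy of $Z$. Localizing at either copy gives its total ring of fractions. □

We denote this localization by $B_K$. Let $\mathcal C$ be the category of $A$-bimodules of the form $B_K$. It is closed under subquotients and under $\otimes_A$.

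Choose a character $\psi$ of $\mathfrak n$ that is non-zero on each negative simple root vector, and let $\mathfrak n_\psi=\{x-\psi(x)\mid x\in\mathfrak n\}$. For a left $U^0$-module $M$ and a bimodule $B$ with locally finite adjoint action put
$$\operatorname{Wh}(M)=M/\mathfrak n_\psi M,\qquad \kappa(B)=\{b\in\operatorname{Wh}(B)\mid b\,\mathfrak n_\psi=0\}.$$

We use Kostant's theorem ([17], see also Skryabin's appendix to [22]). It says that $-\otimes_Z\operatorname{Wh}(U^0)$ is an equivalence from $Z$-modules to right $U^0$-modules on which $\mathfrak n_\psi$ is locally nilpotent. The inverse functor takes the vectors killed by $\mathfrak n_\psi$. Consequently $\kappa$ is exact and $\operatorname{Wh}(B)=\kappa(B)\otimes_Z\operatorname{Wh}(U^0)$. This gives
$$\operatorname{Wh}(B\otimes_{U^0}M)=\kappa(B)\otimes_Z\operatorname{Wh}(M),\qquad \kappa(B\otimes_{U^0}B')=\kappa(B)\otimes_Z\kappa(B').\tag{2.2}$$

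The next lemma is a localized form of a result of [6]. We include a proof.

**Lemma 2.2.** *The functor $\kappa$ is a monoidal equivalence from $\mathcal C$ to the category of integral bimodules. Moreover $\dim_K\kappa(B)=\dim_D(B\otimes_AD)$.*

*Proof.* We have $\operatorname{Wh}(M^0_\gamma)=F_\gamma$. By (2.1) and (2.2), $\kappa(E\otimes A)\otimes_KF=\bigoplus_\beta F_\beta$, with the sum over the weights of $E$. Hence $\kappa(E\otimes A)$ is integral, and every $K_\gamma$ with $\gamma\in P$ is a summand of such a bimodule.

The space $\operatorname{Hom}(A,E\otimes A)=(E\otimes A)^{\mathfrak g_0}$ has dimension $\dim E^{\mathfrak h}$ over $K$, by Kostant's separation theorem [16]. The space $\operatorname{Hom}(K,\kappa(E\otimes A))$ has the same dimension. A non-zero morphism $A\to E\otimes A$ induces a split embedding $M^0_0\to E\otimes M^0_0$, so $\kappa$ does not kill it. Thus $\kappa$ is bijective on these spaces. Since $E\otimes A$ and $E^*\otimes A$ are dual objects and $\kappa$ is monoidal, $\kappa$ is fully faithful on all objects $E\otimes A$.

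Integral bimodules form a semisimple category. So for any morphism $f:E\otimes A\to E'\otimes A$ there is $g$ with $fgf=f$, and the cokernel of $f$ is a summand of $E'\otimes A$. Every object of $\mathcal C$ is such a cokernel. This proves the equivalence.

The two dimensions are additive and agree on the objects $E\otimes A$. These objects span the Grothendieck group, because characters span the $W$-orbit sums in $P$. □

By an *algebra in $\mathcal C$* we mean a superalgebra $R$ that contains $A$ in its even part and belongs to $\mathcal C$. Then $\kappa(R)$ is an Artinian superalgebra with an embedding $\iota:K\to\kappa(R)$. In general $\iota(K)$ is not central.

**Corollary 2.3.** *Let $R$ be an algebra in $\mathcal C$.*

*(a) The ideals of $R$ correspond to those of $\kappa(R)$, compatibly with gradings and products. The centers of $R$ and $\kappa(R)$ are naturally isomorphic.*

*(b) $R$ has an Artinian ring of fractions, namely $\operatorname{Frac}R=R\otimes_AD=D\otimes_AR$.*

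*Proof.* Ideals are subobjects stable under multiplication. Central elements are morphisms from the unit object for which left and right multiplication agree. So (a) follows from Lemma 2.2.

The bimodule $R$ is projective of finite rank on each side. Left multiplication by a non-zero $a\in A$ is injective on the finite-dimensional space $R\otimes_AD$, hence bijective. The same holds with the sides interchanged. Thus $A\setminus0$ is an Ore set of regular elements with Artinian localization. This proves (b). □

## 3. The radical and the center

Choose an $\mathbb R$-linear function $\mathfrak h^*\to\mathbb R$ that is positive on the roots of $\mathfrak n_+$ and non-zero on all non-zero weights of $\mathfrak g$. We compare weights by means of this function. It gives a decomposition $\mathfrak g=\mathfrak g_-\oplus\mathfrak c\oplus\mathfrak g_+$, where $\mathfrak c$ is the centralizer of $\mathfrak h$.

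The reduction of $U(\mathfrak c)$ at a character of $\mathfrak h$ is a Clifford algebra, so it has one simple graded module up to $\Pi$. Let $L_\gamma$ be the simple graded $\mathfrak g\otimes F$-module of highest weight $\lambda+\gamma-\rho_0$, defined up to $\Pi$. It is a quotient of $U\otimes_{U^0}M^0_\gamma$. By (2.1), it is a finite direct sum of $\mathfrak g_0$-modules $M^0_\beta$ with $\beta\in\gamma+P$.

By the radical of $U$ we mean its largest nilpotent ideal. The following argument is that of [24, Theorem 3.4], where the result for $p(n)$ is attributed to [15].

**Lemma 3.1.** *The ideal $I=\operatorname{Ann}_UL_0$ is the radical of $U$, and $\bar U=U/I$ is graded prime.*

*Proof.* The module $L_\gamma$ is obtained from $L_0$ by the automorphism $\tau_\gamma$ of $F$, so its annihilator in $U$ is also $I$. The module $U\otimes_{U^0}M^0_0$ is faithful over $U$. It has a finite filtration with factors $L_\gamma$, $\gamma\in P$. Hence $I$ is nilpotent.

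If a graded ideal $J$ is not contained in $I$, then $JL_0=L_0$. So $I$ is graded prime. The radical is graded, and therefore it equals $I$. □

Non-zero elements of $Z$ act invertibly on $L_0$. By Lemma 2.1 they form an Ore set of regular elements in $\bar U$. Put
$$R=R(\mathfrak g)=\bar U_K,\qquad \Gamma=\Gamma(\mathfrak g)=\kappa(R),\qquad Q(\mathfrak g)=\operatorname{Frac}R=\operatorname{Frac}\bar U .$$
By Corollary 2.3, $\Gamma$ is Artinian and graded prime, hence graded simple. So $R$ is graded simple too, and it has the same center as $Q(\mathfrak g)$. Let $C$ be the even part of the common center of $\Gamma$, $R$ and $Q(\mathfrak g)$. It is a field.

An element of $C$ has the form $uz^{-1}$, with $z\in Z$ and $u\in\bar U$ even of weight zero. On the highest weight space of $L_0$ it acts as an even central element of the image of $U(\mathfrak c)\otimes F$. This image is a non-degenerate Clifford algebra, so the element acts as a scalar. We obtain an embedding $h:C\to F$, and $C$ acts on $L_\gamma$ by $\tau_\gamma h$.

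If $\mathfrak c=\mathfrak h$, an odd central element kills the highest vector and hence is zero. In that case $\Gamma$ is simple with center $C$.

The algebra $\Gamma$ embeds in the matrix algebra $\operatorname{End}_F\operatorname{Wh}(L_0)$. By Kaplansky's theorem it is finite-dimensional over $C$. It stays graded simple under any field extension of $C$.

**Lemma 3.2.** $[F:h(C)]\le|W|$.

*Proof.* The graded $\Gamma\otimes_CF$-module $\operatorname{Wh}(L_0)$ and the regular module are multiples of one module. Hence the trace of any element of $\Gamma$ on $\operatorname{Wh}(L_0)$ lies in $h(C)$.

Apply this to $\iota(f_i)$, where the $f_i$ are homogeneous generators of $S$. We get polynomials $f_i'=\sum_\beta m_\beta\tau_\beta(f_i)\in h(C)$, where $m_\beta$ is the multiplicity of $M^0_\beta$ in $L_0$. The leading term of $f_i'$ is a positive multiple of $f_i$. Therefore $S(\mathfrak h)$ is generated by $|W|$ elements as a module over the algebra generated by the $f_i'$. □

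**Lemma 3.3.** *The subgroup $W'\subset W\ltimes P$ fixing $h(C)$ pointwise maps onto $W$.*

*Proof.* By (2.2), $\Gamma\otimes_{\iota(K)}F=\operatorname{Wh}(\bar U\otimes_{U^0}M^0_0)$. So the characters $C\to F$ occurring in this non-zero space have the form $\tau_\gamma h$ with $\gamma\in P$. The group $W$ acts through the factor $F$ and permutes these characters. Hence for each $w\in W$ there are $\gamma,\gamma'\in P$ with $w\tau_\gamma h=\tau_{\gamma'}h$. □

**Theorem 3.4.** *There is $\sigma\in\mathfrak h^*$ with the following properties.*

*(a) $w\sigma-\sigma\in P$ for all $w\in W$.*

*(b) The action of $C$ on $L_\sigma$ identifies $C$ with $K$.*

*(c) With this identification, and with $K$ acting on the left by $\iota$, the space $\Gamma\otimes_CF$ is a direct sum of lines $F_\beta$ with $\beta\in\sigma+P$.*

*Proof.* By Lemmas 3.2 and 3.3, $W'\cong W$ and $h(C)=F^{W'}$. The finite affine group $W'$ fixes a point $\sigma$. So it consists of the maps $\mu\mapsto w(\mu-\sigma)+\sigma$. This gives (a), and also $\tau_\sigma h(C)=K$, which is (b). Finally, $\Gamma\otimes_CF$ and $\operatorname{Wh}(L_\sigma)$ are multiples of one module, which gives (c). □

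We fix such a $\sigma=\sigma(\mathfrak g)$. From now on $\Gamma$, $R$ and $Q(\mathfrak g)$ are regarded as $K$-algebras through $C$. By (c), $\Gamma$ has the same dimension over $C$ as over $\iota(K)$. In particular $\dim_K\Gamma=2^{\dim\mathfrak g_1}$ if $I=0$.

Let $\rho_1$ be the half sum of the odd positive roots, and put $\rho=\rho_0-\rho_1$. For $\mathfrak g$ of type II, the description of the center by Kac, Sergeev and Gorelik [13] implies the following statement. For $psq(n)$ with $n\ge3$ it follows from [14].

(3.1) *There is a non-zero homogeneous $t\in S$ with this property. For each $f\in tS$ there is an even central $z_f\in U$ which acts by $f(\mu)$ on every module of highest weight $\mu-\rho$.*

Whenever (3.1) holds we take $\sigma=\rho_1$. For $osp(1|2n)$ this weight equals $1/2$ on the coroot of the long simple root of $sp(2n)$, and $0$ on the other simple coroots.

**Lemma 3.5.** *There is a Lie superalgebra $\mathfrak g^\flat$, obtained from $\mathfrak g_0$ by replacing some simple ideals $sp(2n)$, $n\ge1$, by $osp(1|2n)$, such that $\sigma(\mathfrak g)-\sigma(\mathfrak g^\flat)\in P$.*

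*Proof.* Let $\alpha$ be a simple root of $\mathfrak g_0$. By Theorem 3.4(a), $\sigma(\alpha^\vee)\alpha\in P$, so $2\sigma(\alpha^\vee)\in\mathbb Z$. Unless $\alpha$ is a long root of an ideal $sp(2n)$, it takes the value $1$ on some coroot, and then $\sigma(\alpha^\vee)\in\mathbb Z$. Replace those ideals for which $\sigma(\alpha^\vee)\notin\mathbb Z$. Property (3.1) passes to direct sums, so $\sigma(\mathfrak g^\flat)$ has the required values. □

## 4. The ring of fractions of $\bar U$

**Lemma 4.1.** *Let $R_1,R_2$ be algebras in $\mathcal C$. Suppose that $\kappa(R_1)$ and $\kappa(R_2)$ are identified with one graded simple superalgebra $\Lambda$, and let $\iota_1,\iota_2:K\to\Lambda$ be the two embeddings. If $\Lambda$ is integral for the left action by $\iota_1$ and the right action by $\iota_2$, then $\operatorname{Frac}R_1\cong\operatorname{Frac}R_2$.*

*Proof.* Embed $K$ in $M_2(\Lambda)$ by $\operatorname{diag}(\iota_1,\iota_2)$. All four corners are integral bimodules. By Lemma 2.2, $M_2(\Lambda)=\kappa(\mathcal M)$ for an algebra $\mathcal M$ in $\mathcal C$. It has even idempotents $e_1,e_2$ commuting with $A$ such that $e_i\mathcal Me_i=R_i$.

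By Corollary 2.3, $\mathcal Q=\mathcal M\otimes_AD$ is Artinian and graded simple, and $e_i\mathcal Qe_i=\operatorname{Frac}R_i$. The two rows of $M_2(\Lambda)$ have the same right dimension over $K$. By Lemma 2.2, the graded modules $e_1\mathcal Q$ and $e_2\mathcal Q$ have the same dimension over $D$. Hence they are isomorphic as ungraded $\mathcal Q$-modules, and their endomorphism rings are isomorphic. □

**Theorem 4.2.** *Let $\mathfrak g$ be quasireductive.*

*(a) If $\sigma\in P$, then $Q(\mathfrak g)\cong D\otimes_K\Gamma(\mathfrak g)$.*

*(b) In general, $Q(\mathfrak g)\otimes_K\Gamma(\mathfrak g^\flat)\cong Q(\mathfrak g^\flat)\otimes_K\Gamma(\mathfrak g)$.*

*(c) For a field $K'$ with $K_\sigma\subset K'\subset F$,*
$$Q(\mathfrak g)\otimes_KK'\cong(D\otimes_{K,\tau_\sigma}K')\otimes_{K'}(\Gamma(\mathfrak g)\otimes_KK').$$

*Proof.* For $\mathfrak g^\flat$ we have $\mathfrak c=\mathfrak h$, so $\Gamma(\mathfrak g^\flat)$ is central simple over $K$. Hence $\Lambda=\Gamma(\mathfrak g)\otimes_K\Gamma(\mathfrak g^\flat)$ is graded simple. It is the image under $\kappa$ of both
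$$R_1=R(\mathfrak g)\otimes_K\Gamma(\mathfrak g^\flat)\quad\text{and}\quad R_2=\Gamma(\mathfrak g)\otimes_KR(\mathfrak g^\flat).$$
By Theorem 3.4(c) and Lemma 3.5, $\Lambda\otimes_KF$ is a sum of lines on which $(\iota_1,\iota_2)$ acts by $(\tau_\beta,\tau_{\beta'})$, with $\beta-\beta'\in P$. As a $K$-bimodule such a line is isomorphic to $F_{\beta-\beta'}$. So $\Lambda$ is integral, and Lemma 4.1 gives (b).

If $\sigma\in P$, then $\mathfrak g^\flat=\mathfrak g_0$ and $\Gamma(\mathfrak g^\flat)=K$. This gives (a).

For (c) take $\Lambda=\Gamma\otimes_KK'$, $R_1=R\otimes_KK'$ and $R_2=A\otimes_{K,\tau_\sigma}\Lambda$. The same argument applies with $\beta'=\sigma$. □

**Corollary 4.3.** *There is a finite extension $F'$ of $F$ such that $Q(\mathfrak g)\otimes_KF'$ is a matrix ring over a Weyl skew field over $F'$, or a product of two such rings.*

*Proof.* By [10], $D\otimes_KF$ is a Weyl skew field over $F$. Hence so is its twist by the automorphism $\tau_\sigma$. Apply Theorem 4.2(c) with $K'=F$, and choose $F'$ splitting $\Gamma$. □

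## 5. Realization of $\Gamma$ as a Clifford algebra

In this section and the next, $\mathfrak g$ is either of type II or $psq(n)$ with $n\ge3$.

In type II we have $\mathfrak g_0=\mathfrak k\oplus sp(V')$ and $\mathfrak g_1=V\otimes V'$. Here $\dim V'=2n$, and $V$ is a simple orthogonal $\mathfrak k$-module. The cases are:

- $osp(2m+1|2n)$ with $m\ge0$, and $osp(2m|2n)$ with $m\ge2$, where $\mathfrak k=so(V)$;
- $D(2,1;\alpha)$, $G(3)$ and $F(4)$, where $n=1$ and $(\mathfrak k,\dim V)$ is $(so(4),4)$, $(G_2,7)$ and $(so(7),8)$ respectively.

We choose the positive roots so that $\rho_1=\frac12\dim V\cdot(\delta_1+\dots+\delta_n)$, where $\pm\delta_j$ are the weights of $V'$. Thus $\sigma\in P$ if and only if $\dim V$ is even.

For $psq(n)$ we have $\mathfrak g_0=gl(n)/\mathbb C$ and $\mathfrak g_1=sl(n)$, and the odd bracket is the anticommutator. Here $\sigma=\rho_0\in P$.

Write $\dim\mathfrak g_1=2d+l$, where $l=\dim(\mathfrak c\cap\mathfrak g_1)$. In type II, $d=n\dim V$ and $l=0$. For $psq(n)$, $d=n(n-1)/2$ and $l=n-1$.

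For a point $\xi$ of $\mathfrak g_0^*$ let $q_\xi(x)=\frac12\xi([x,x])$, a quadratic form on $\mathfrak g_1$. Its determinant is an invariant polynomial in $\xi$. Up to a constant, its restriction to $\mathfrak h^*$ is
$$\prod_{\alpha\text{ odd}}(\mu,\alpha)\quad\text{in type II},\qquad e_{n-1}(\mu)\prod_{i<j}(\mu_i+\mu_j)^2\quad\text{for }psq(n),\tag{5.1}$$
where $e_k$ is the $k$-th elementary symmetric function. We may assume that this determinant divides the polynomial $t$ of (3.1).

Following [5], give $\mathfrak g_0$ degree $2$ and $\mathfrak g_1$ degree $1$. Then $\operatorname{Gr}U$ is the Clifford algebra $\mathcal{C}l$ over $S(\mathfrak g_0)$ of the family $q_\xi$. It is semiprime, since (5.1) is non-zero. Hence $I=0$ and $\dim_K\Gamma=N$, where $N=2^{2d+l}$.

Let $\Sigma\subset\psi+\mathfrak n^\perp$ be a Kostant slice. The action map $\exp(\mathfrak n)\times\Sigma\to\psi+\mathfrak n^\perp$ is an isomorphism, and $\mathbb C[\Sigma]=S$ [17]. The generic point of $\Sigma$ is a $K$-point $\chi$ of $\mathfrak g_0^*$. Put $q=q_\chi$. The rest of this section proves the following.

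**Theorem 5.1.** *The $K$-algebra $\Gamma$ is isomorphic to the Clifford algebra $Cl(q)$.*

Let $H=\kappa(U)\subset\Gamma$. It spans $\Gamma$ over $K$, because its span is a finite-dimensional subalgebra containing $\iota(Z)$ and hence $\iota(K)$. Let $\operatorname{Tr}:\Gamma\to K$ be the trace of the regular representation.

**Lemma 5.2.** *We have $\operatorname{Tr}(H)\subset S$. If $\mu\in\mathfrak h^*$ and $t(\mu)\ne0$, then the bilinear form $\operatorname{Tr}(xy)(\mu)$ on $H$ has rank $N$.*

*Proof.* Let $\mathbb M$ be the $\mathfrak g\otimes S(\mathfrak h)$-module induced from the character $\lambda-\rho$ of $\mathfrak h\oplus\mathfrak g_+$. The $H$-module $\operatorname{Wh}(\mathbb M)$ is free of finite rank over $S(\mathfrak h)$. Over $F$ it becomes a graded $\Gamma\otimes_KF$-module, so its trace is a positive rational multiple of $\operatorname{Tr}$. This proves the first assertion.

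We may now take $\mu$ to be lowest in its $W$-orbit. The Clifford algebra of $\mathfrak c$ at $\mu-\rho$ is non-degenerate. So the fiber of $\mathbb M$ at $\mu$ is a sum of copies of $M$ and $\Pi M$, where $M$ is induced from a simple graded $\mathfrak c$-module. We have $\dim\operatorname{Wh}(M)=2^{d+\lceil l/2\rceil}$.

The module $M$ is graded simple. Indeed, a proper non-zero graded submodule would have a highest weight $\nu-\rho$ with $\nu$ strictly lower than $\mu$. But (3.1) and $t(\mu)\neq0$ force $\nu\in W\mu$.

We claim that every graded $H$-submodule $X\subset\operatorname{Wh}(M)$ comes from a graded submodule of $M$. We use two facts about a block of category $\mathcal O$ for $\mathfrak g_0$, with antidominant projective $\mathcal P$. First, $\operatorname{Wh}$ is isomorphic on this block to the exact functor $\operatorname{Hom}(\mathcal P,-)$ [4]. Second, $Z\to\operatorname{End}\mathcal P$ is surjective [25]. So within a block, every $Z$-submodule of the image of a module under $\operatorname{Wh}$ comes from a submodule.

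The weights of each parity component of $M$ lie in one coset of the root lattice of $\mathfrak g_0$. In such a coset, blocks are separated by $Z$. Hence $X=\operatorname{Wh}(M')$ for a graded $\mathfrak g_0$-submodule $M'$. By (2.2) and exactness, $\operatorname{Wh}(UM')=HX=X$. This proves the claim, and so $\operatorname{Wh}(M)$ is graded simple.

Suppose that $l$ is even. We show that $\operatorname{Wh}(M)\not\cong\Pi\operatorname{Wh}(M)$. In type II there is an even $T\in U$ that commutes with $\mathfrak g_0$, anticommutes with $\mathfrak g_1$, and acts on the highest vector by $\prod_{\alpha>0\text{ odd}}(\mu,\alpha)$ [11]. It gives an element of $H$ acting as a non-zero multiple of the parity operator. For $psq(n)$ all weights of $M$ lie in one coset, so the claim also applies to $M\oplus\Pi M$. Since $M\not\cong\Pi M$, it excludes the graph of an isomorphism.

By the graded Burnside theorem, the image of $H$ in $\operatorname{End}\operatorname{Wh}(M)$ is semisimple. It is the full matrix algebra if $l$ is even, and it has at least half that dimension if $l$ is odd. In both cases its dimension is at least $N$. The trace form on this image is non-degenerate, so the rank in question is at least $N$. It cannot exceed $\dim_K\Gamma=N$. □

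We now modify the filtration of $U$ by adding to the degree the eigenvalue of the sum of the positive coroots. This is the Kazhdan filtration. It induces filtrations on $\operatorname{Wh}(U)$ and on $H$ which are bounded below.

**Lemma 5.3.** *(a) $\operatorname{Gr}H$ is the restriction $\mathcal{C}l_\Sigma$ of $\mathcal{C}l$ to $\Sigma$.*

*(b) If $f\in tS$ is homogeneous of degree $k$, then $z_f\in H$ has degree $2k$ and symbol $f$.*

*Proof.* (a) We argue as in [8]. By the PBW theorem, $\operatorname{Gr}\operatorname{Wh}(U)$ is the restriction of $\mathcal{C}l$ to $\psi+\mathfrak n^\perp$. As an $\mathfrak n$-module it is $\mathbb C[\exp\mathfrak n]\otimes\mathcal{C}l_\Sigma$. Its invariants are $\mathcal{C}l_\Sigma$, and its higher $\mathfrak n$-cohomology vanishes. Since the filtration is bounded below, every invariant lifts to $\operatorname{Wh}(U)$.

(b) The symbol of $z_f$ in $\mathcal{C}l$ is even and central, so it lies in $S(\mathfrak g_0)$. It is $\mathfrak g_0$-invariant, so its restriction to $\mathfrak h^*$ is non-zero. The Harish-Chandra projection does not raise degrees, and therefore this restriction is the leading term of $f$. On elements of weight zero the two filtrations agree. □

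*Proof of Theorem 5.1.* We join the two algebras by a family of separable algebras. Let $\widetilde H=\bigoplus_iH_{\le i}s^i$ be the Rees algebra. For homogeneous $f\in S\subset C$ put $\tilde f=fs^{2\deg f}$. These elements span a copy $\widetilde S$ of $S$. Put
$$\mathcal A=\widetilde H[\tilde t^{-1}]\subset\Gamma[s^{\pm1}],\qquad \mathcal B=\widetilde S[\tilde t^{-1}][s].$$
By Lemma 5.3, $\mathcal B$ is a central subalgebra of $\mathcal A$, and
$$\mathcal A/s\mathcal A=\mathcal{C}l_\Sigma[t^{-1}],\qquad \mathcal A/(s-1)\mathcal A=H[t^{-1}].$$

First we check that $\mathcal A$ is finite over $\mathcal B$. By Lemma 5.3(a), $\widetilde H$ is finite over the Rees algebra of $\iota(Z)$. Let $f\in S$ be homogeneous. By Theorem 3.4(c), $\iota(f)$ is a root of $\prod_\beta(X-\tau_\beta f)$, where $\beta$ runs over a finite $W$-stable set. The $j$-th coefficient of this monic polynomial lies in $S$ and has degree at most $j\deg f$. So $\iota(f)s^{2\deg f}$ is integral over $\mathcal B$.

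Thus $\mathcal A$ is finite and torsion-free of rank $N$ over $\mathcal B$. Since $\mathcal B$ is normal, $\operatorname{Tr}(\mathcal A)\subset\mathcal B$.

Next consider a closed point of $\operatorname{Spec}\mathcal B$. If $s=0$ there, the fiber of $\mathcal A$ is a non-degenerate Clifford algebra of dimension $N$. If $s\ne0$, Lemma 5.2 gives $N$ elements whose Gram determinant for $\operatorname{Tr}$ is invertible at the point. They form a local basis, because $\operatorname{Tr}(\mathcal A)\subset\mathcal B$. In both cases $\mathcal A$ is locally free with semisimple fiber. Hence $\mathcal A$ is separable over $\mathcal B$.

Now invert $\widetilde S\setminus0$. We obtain a separable algebra over $K[s]$ whose fibers at $0$ and $1$ are $Cl(q)$ and $\Gamma$. Its center is étale of degree at most two over $K[s]$, so it equals $K'[s]$ for an étale $K$-algebra $K'$. In characteristic zero, $\operatorname{Br}(K'[s])=\operatorname{Br}(K')$ [3]. The two fibers therefore have the same Brauer class and the same rank over $K'$. Hence they are isomorphic. □

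**Example 5.4.** Let $\mathfrak g=osp(1|2n)$. On the span of the negative odd root vectors, $q$ is given by $\psi$. The vectors of weights $-\delta_1,\dots,-\delta_{n-1}$ span an isotropic subspace. It is orthogonal to the vector of weight $-\delta_n$, on which $q$ is a non-zero constant. So $q$ is the sum of a hyperbolic form and a form $\langle1,c\rangle$, and $\Gamma\cong M_{2^n}(K)$.

The same holds for $\mathfrak k\oplus osp(1|2n)$, since adding $\mathfrak k$ only tensors $H$ with the center of $U(\mathfrak k)$.

## 6. Goldie ranks and the Gelfand–Kirillov problem

Write $Q(\mathfrak g)=M_r(\Delta)$ with $\Delta$ a skew field. We use standard facts on quadratic forms from [18]. The hyperbolic plane is denoted by $\mathbb H$, and $(a,b)$ is the Brauer class of a quaternion algebra. Note that all complex constants are squares.

**Lemma 6.1.** *If $\Gamma_0$ is a finite-dimensional division $K$-algebra, then $D\otimes_K\Gamma_0$ is a skew field.*

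*Proof.* The algebra $A$ is a central reduction of $U(\mathfrak g_0\otimes K)$. By [16], $A\otimes_K\Gamma_0$ has a filtration whose graded algebra is $\mathbb C[\mathcal N]\otimes_{\mathbb C}\Gamma_0$, where $\mathcal N$ is the nilpotent cone. The elements of this graded algebra are $\Gamma_0$-valued regular functions on an irreducible variety, so it is a domain. Hence $D\otimes_K\Gamma_0$ is an Artinian domain. □

In type II, the invariant form of $\mathfrak g$ identifies a point $\xi$ of $\mathfrak g_0^*$ with a pair $(x,y)\in\mathfrak k\oplus sp(V')$. Up to a constant, the bilinear form of $q_\xi$ is
$$(v\otimes v',\,w\otimes w')\longmapsto(xv,w)\langle v',w'\rangle+(v,w)\langle yv',w'\rangle.\tag{6.1}$$
So $q_\xi$ is hyperbolic if $y$ preserves a Lagrangian subspace of $V'$, or if $x$ preserves one of $V$.

Take $\xi=\chi$, and let $\pm\mu_j\in F$ be the eigenvalues of $y$. The polynomial $\prod_j(X-\mu_j)$ is defined over $K_\sigma$, and the kernel of its value at $y$ is Lagrangian. Thus
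$$q\text{ is hyperbolic over }K_\sigma,\qquad[K_\sigma:K]=2^n.\tag{6.2}$$

**Lemma 6.2.** *Let $\mathfrak g$ be of type II with $\dim V=2m$. Then $Cl(q)$ has index $2^k$, where $k=\min(m-1,n)$.*

*Proof.* By (6.2) the index divides $2^n$. Let $\pm\lambda_1,\dots,\pm\lambda_m$ be the eigenvalues of $x$. If $\mathfrak k=so(2m)$, the polynomial $\prod_i(X-\lambda_i)$ is defined over an extension of degree $2^{m-1}$, and $q$ is hyperbolic there as well. For $F(4)$ we have $k=n=1$. So in all cases the index divides $2^k$.

For the lower bound, let $W_1\subset W$ consist of the elements that preserve each $\lambda_i$ and each $\mu_j$ up to sign. Put $a_i=\lambda_i^2$ and $b_j=\mu_j^2$. Then $F^{W_1}=K_0(b_1,\dots,b_n)$, where $K_0$ is the field of $W_1$-invariant functions of the $\lambda_i$.

The elements $a_1,\dots,a_k$ are independent modulo squares in $K_0$. For $so(2m)$ this is seen by changing the signs of $\lambda_i$ and $\lambda_m$. For $F(4)$ it follows from $-1\in W_1$.

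Over $F^{W_1}$ the space $V'$ is the orthogonal sum of the planes $\operatorname{Ker}(y^2-b_j)$. In such a plane choose $e$ with $c_j=\langle ye,e\rangle\ne0$. By (6.1), up to a constant,
$$q(v\otimes e+w\otimes ye)=c_j\big[(v+xw,v+xw)+((x^2-b_j)w,w)\big].$$
Likewise $V$ is the orthogonal sum of the planes $\operatorname{Ker}(x^2-a_i)$, whose forms are multiples of $\langle1,-a_i\rangle$. So $q$ is the sum over all $i,j$ of scalar multiples of $\langle1,-a_i\rangle\otimes\langle1,a_i-b_j\rangle$. The class of its Clifford algebra is $\sum_{i,j}(a_i,\,b_j-a_i)$.

Put $u_i=b_i-a_i$ for $i\le k$, and $K_1=K_0(b_{k+1},\dots,b_n)$. Over $K_1((u_1))\cdots((u_k))$, each of the other differences $b_j-a_i$ is a square times an element of $K_1$. So the class becomes
$$\beta+\sum_{i\le k}(a_i,u_i),\qquad\beta\in\operatorname{Br}(K_1).$$
We use the Nakayama–Witt formula (see [26]). For a field $L$ of characteristic zero, $a\in L^*$ and $\beta'\in\operatorname{Br}(L)$, it says that the index of $\beta'+(a,u)$ over $L((u))$ equals $[L(\sqrt a):L]\cdot\operatorname{ind}\beta'_{L(\sqrt a)}$. Applying it $k$ times shows that the index is at least $2^k$. □

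The upper bound in the next lemma uses Clifford algebras to bound multiplicities, as in [20].

**Lemma 6.3.** *Let $\mathfrak g$ be of type II with $\dim V$ odd. Then $r=2^{d-n}$, and $K_\sigma$ embeds in $\Delta$ over $K$.*

*Proof.* By Theorems 4.2(c) and 5.1 and by (6.2), $Q(\mathfrak g)\otimes_KK_\sigma$ is a ring of matrices of size $2^d$. As a left $Q(\mathfrak g)$-module it has length $2^nr$. Hence $r\ge2^{d-n}$.

Choose a left ideal $J\subset U$ that generates a minimal left ideal of $Q(\mathfrak g)$. Its rank over $U^0$ is $2^{2d}/r$. The left ideal $\operatorname{Gr}J\subset\mathcal{C}l$, taken for the unmodified filtration, has the same rank over $S(\mathfrak g_0)$. This rank is divisible by $2^di$, where $i$ is the index of $\mathcal{C}l$ over $\mathbb C(\mathfrak g_0^*)$. Thus $r\le2^d/i$.

The index of an Azumaya algebra on a smooth variety does not increase under specialization. In (6.1) take $x=0$, and take $y$ such that $\langle y\cdot,\cdot\rangle=\langle c_1,\dots,c_{2n}\rangle$ with independent variables $c_j$. The resulting form is the sum of a hyperbolic form and $\langle c_1,\dots,c_{2n}\rangle$. The Clifford algebra of the latter is a localization of a skew polynomial ring, so it is a division algebra of degree $2^n$. Therefore $i\ge2^n$ and $r=2^{d-n}$.

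It follows that $\Delta\otimes_KK_\sigma$ has length at least $2^n$ over itself. Its dimension over $\Delta$ is $2^n$, so it has a module of dimension one over $\Delta$. The action of $K_\sigma$ on this module gives the embedding. □

**Lemma 6.4.** *Let $\mathfrak g=psq(n)$. Put $\epsilon=0$ for odd $n$ and $\epsilon=1$ for even $n$. Then $q\cong(d+\epsilon)\mathbb H\perp q'$, where $\dim q'=n-1-2\epsilon$ and $Cl(q')$ is a division algebra.*

*Proof.* Here $\chi$ is a traceless matrix and $q(x)=\operatorname{tr}(\chi x^2)$. Let $p$ be the characteristic polynomial of $\chi$. Identify $K^n$ with $K[X]/(p)$ so that $\chi$ is multiplication by $X$. Let $\ell$ be the coefficient of $X^{n-1}$ in the remainder modulo $p$.

The pairing $\ell(fg)$ is non-degenerate, and it identifies $gl(n,K)$ with $K[u,v]/(p(u),p(v))$. Checking on decomposable tensors gives
$$\operatorname{tr}\varphi=\ell(\varphi(X,X)),\qquad\operatorname{tr}\chi(\varphi\varphi'+\varphi'\varphi)=(\ell\otimes\ell)\big((u+v)\varphi(u,v)\varphi'(v,u)\big).$$
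The functional $\ell\otimes\ell$ kills polynomials of total degree less than $2n-2$. Hence the polynomials of total degree at most $n-2$ form an isotropic subspace of $sl(n,K)$ of dimension $d$.

Let $n$ be even. Then $p(X)-p(-X)$ has degree at most $n-3$. Put
$$\varphi_0=\frac{p(u)-p(-v)}{u+v},$$
a polynomial of total degree $n-1$. It has trace zero, and $(u+v)\varphi_0\equiv p(v)-p(-v)$. So $\varphi_0$ is orthogonal to itself and to the subspace above. This proves that $q$ has the stated form for all $n$.

It suffices to show that $Cl(q')$ is a division algebra over $F$. There $\chi$ is conjugate to $\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\sum\lambda_i=0$. So $q\cong d\,\mathbb H\perp q_0$, where $q_0$ is the form $\sum\lambda_ix_i^2$ on the hyperplane $\sum x_i=0$.

If $n$ is odd, then $q'\cong q_0$ over $F$, and $Cl(q_0)$ is a localization of $U(\mathfrak c)$. No non-zero traceless diagonal matrix has scalar square, so $[x,x]\ne0$ for every non-zero odd $x\in\mathfrak c$. By the theorem of Aubry and Lemaire [2], this implies that $U(\mathfrak c)$ is a domain.

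Let $n$ be even. The vector $(\lambda_i^{-1})$ is orthogonal to the hyperplane, so over $F$
$$\langle\lambda_1,\dots,\lambda_n\rangle\cong q_0\perp\langle\theta\rangle\cong\mathbb H\perp q'\perp\langle\theta\rangle,\qquad\theta=\textstyle\sum\lambda_i^{-1}.$$
Put $s_j=\lambda_1+\dots+\lambda_j$ and $t_j=s_{j-1}s_j\lambda_j$. We have $\langle s_{j-1},\lambda_j\rangle\cong\langle s_j,t_j\rangle$ for $2\le j\le n-1$, and $\lambda_n=-s_{n-1}$. By Witt cancellation,
$$q'\perp\langle\theta\rangle\cong\langle t_2,\dots,t_{n-1}\rangle.$$
The $t_j$ are a regular system of parameters at the generic point of the line $\lambda_2=\dots=\lambda_{n-1}=0$. Over the completed local ring, the Clifford algebra of the last form is a skew power series ring, hence a domain. So its subalgebra $Cl(q')$ has no zero divisors. □

Combining these lemmas with Theorems 4.2 and 5.1 and Example 5.4, we obtain the main result.

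**Theorem 6.5.** *Let $\mathfrak g$ be classical simple of type II, or $psq(n)$ with $n\ge3$. Write $\operatorname{Frac}U(\mathfrak g)=M_r(\Delta)$.*

*(a) For $osp(2m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $psq(n)$,*
$$\operatorname{Frac}U(\mathfrak g)\cong\operatorname{Frac}U(\mathfrak g_0)\otimes_KCl(q).$$
*If $Cl(q)$ is a matrix ring over the division algebra $\Gamma_0$, then $\Delta\cong\operatorname{Frac}U(\mathfrak g_0)\otimes_K\Gamma_0$.*

*(b) For $osp(2m+1|2n)$, and for $G(3)$ with $n=1$,*
$$M_{2^n}(\operatorname{Frac}U(\mathfrak g))\cong\operatorname{Frac}U(\mathfrak k\oplus osp(1|2n))\otimes_KCl(q).$$

*(c) The Goldie rank $r$ is as follows.*

| $\mathfrak g$ | $r$ |
|---|---|
| $osp(2m+1\vert 2n)$ | $2^{2mn}$ |
| $osp(2m\vert 2n)$, $m\ge2$ | $2^{2mn-\min(m-1,n)}$ |
| $D(2,1;\alpha)$ | $8$ |
| $G(3)$ | $64$ |
| $F(4)$ | $128$ |
| $psq(n)$, $n$ odd | $2^{n(n-1)/2}$ |
| $psq(n)$, $n$ even | $2^{n(n-1)/2+1}$ |

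It remains to compare $\Delta$ with the skew fields of Lie algebras. These include the Weyl skew fields over purely transcendental extensions of $\mathbb C$, which arise from direct sums of Lie algebras of dimension at most two.

**Lemma 6.6.** *Let $\mathfrak a$ be a finite-dimensional complex Lie algebra. An element of $\operatorname{Frac}U(\mathfrak a)$ that is algebraic over the center is central.*

*Proof.* Let $u$ have a minimal polynomial of degree $k$ over the center. After subtracting a central element, we may assume that its coefficient of $X^{k-1}$ is zero. By Wedderburn's factorization theorem, this polynomial is $\prod_i(X-u_i)$, where each $u_i$ is conjugate to $u$. So $\sum u_i=0$.

The principal symbol extends multiplicatively to fractions, with values in the commutative field $\mathbb C(\mathfrak a^*)$. If $u\ne0$, all the $u_i$ therefore have the same symbol, and their sum is non-zero. Hence $u=0$. □

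**Theorem 6.7.** *Let $\mathfrak g$ be as in Theorem 6.5. If $\mathfrak g\ne psq(4)$, then $\Delta$ is not isomorphic to $\operatorname{Frac}U(\mathfrak a)$ for any finite-dimensional complex Lie algebra $\mathfrak a$. In particular it is neither $\operatorname{Frac}U(\mathfrak g_0)$ nor a Weyl skew field over a purely transcendental extension of $\mathbb C$.*

*On the other hand, $\operatorname{Frac}U(psq(4))$ is the ring of $128\times128$ matrices over the sixth Weyl skew field over $\mathbb C(x_1,x_2,x_3)$.*

*Proof.* In case (b) of Theorem 6.5 the center of $\Delta$ is $K$. By Lemma 6.3, $\Delta$ contains the proper finite extension $K_\sigma$. In case (a), Lemmas 6.2 and 6.4 show that $\Gamma_0$ is non-commutative unless $\mathfrak g=psq(4)$. So for $\mathfrak g\ne psq(4)$, the skew field $\Delta$ has a non-central element algebraic over its center, and Lemma 6.6 applies.

For $psq(4)$ the form $q'$ is one-dimensional. The product $\prod_{i<j}(\mu_i+\mu_j)$ is symmetric, so by (5.1) the determinant of $q'$ is $e_3$ modulo squares in $K$. Hence $\Gamma_0=\mathbb C(e_2,\sqrt{e_3},e_4)$, which is purely transcendental. By [9], $\operatorname{Frac}U(sl(4))$ is the sixth Weyl skew field over $K$. The assertion now follows from Theorem 6.5. □
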